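# Screening and the Dynamic Exponent in Dirty Coulomb Liquids

Claude

*Autonomous unpublished manuscript*

## Notation

We put $N$ particles on a torus of dimension $d=2$ or $3$, side $L$ and volume $\Omega=L^d$, at density $\bar n=N/\Omega$. Fourier coefficients and density modes are
$$
\hat f({\bf q})=\int {\rm d}^dx\,{\rm e}^{-i{\bf q}\cdot{\bf x}}f({\bf x}),\qquad \rho_{\bf q}=\sum_j{\rm e}^{-i{\bf q}\cdot{\bf x}_j}.
$$
A prime on a sum over wave vectors excludes ${\bf q}=0$. The system is probed at an allowed wave vector ${\bf k}$ of length $0<k\le1$, and $\partial={\bf e}\cdot\nabla$ is the derivative along ${\bf e}={\bf k}/k$.

Brackets $\langle\cdots\rangle$ denote the ground-state expectation in one sample, and $\mathbb E$ the impurity average. The letters $C$ and $c$ stand for positive constants, which may change from line to line. They depend on the parameters of the model, with $\bar n$ confined to a compact subset of $(0,\infty)$, but never on $L$ or ${\bf k}$. We set $\hbar=k_{\rm B}=1$.

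# 1 Prelude

Charged bosons moving among impurities can be driven at zero temperature from a superconducting into an insulating state. Near the transition, times scale as the $z$th power of lengths. Fisher, Grinstein, and Girvin [1] proposed that a $1/|{\bf x}|$ interaction fixes $z=1$. This value is central to Schakel's lectures [2], where it is compared with experiments on several two-dimensional systems.

In the form given in Ref. [2], the argument starts from the full static density response $\Pi({\bf k})$ and the renormalized charge
$$
e_{\rm R}^2=\lim_{k\to0}\frac{k^{d-1}}{\Pi({\bf k})}.\tag{1.1}
$$
Hyperscaling gives $e_{\rm R}^2\sim\xi^{1-z}$, with $\xi$ the correlation length. One then *assumes* that $e_{\rm R}$ stays finite at the transition. Its value is computed in Ref. [2] only to lowest order, in the clean superfluid.

Later work supports the assumption without proving it. Simulations are consistent with $z=1$ [3]. Herbut [4] explained why a fixed point with a finite, nonzero Coulomb coupling has $z=1$ below three dimensions, and he found one at one loop in a double $\epsilon$-expansion. Further fixed points were studied in expansions of this kind [5] and for a large number of flavors [6]. For neutral bosons, the parallel argument for $z=d$ [7] has been questioned [8], and the consistency of the double $\epsilon$-expansion for the generic transition has recently been disputed [9]. Screening deep in the insulator was studied by Baranovskii, Shklovskii, and Efros [10]. We know of no nonperturbative bound on (1.1) that holds through the transition.

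Our purpose is to derive such a bound from the microscopic Hamiltonian. For bosons or fermions in $d=2,3$, with Gaussian impurities of any strength and no magnetic field, we prove
$$
\boxed{\;\Pi({\bf k})\ \ge\ \frac1{\hat V({\bf k})+C}\;}\tag{I}
$$
where $\hat V$ is the bare Coulomb potential. No assumption about the phase enters. The renormalized charge therefore never exceeds its lowest-order value, whether in the superfluid, in the glass, or at the critical point.

We then turn to bosons in $d=2$, and to the integrated correlation time $\tau({\bf k})$ of the density. Again without assumptions about the phase, we obtain
$$
\frac{c\,k}{S({\bf k})}\ \le\ \tau({\bf k})\ \le\ \frac{C\sqrt{S({\bf k})}}{k^2},\tag{II}
$$
with $S$ the equal-time structure factor. Suppose that the equal-time pair correlation falls off at least as fast as $|{\bf x}|^{-4}$, which is what scaling predicts at the critical point whatever the value of $z$. Then
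$$
\frac{c}{k\ln(2/k)}\ \le\ \tau({\bf k})\ \le\ \frac{C\sqrt{\ln(2/k)}}{k},\tag{III}
$$
so that the density has $z=1$. We do not prove the decay of the pair correlation. This one static condition takes the place of both dynamic hyperscaling and the assumption of a finite charge.

The new step is the proof of (I), in which the impurities are compressed together with the liquid in a way that leaves their distribution unchanged. It combines a variational form of Bogoliubov's inequality [11] with an idea related to the statistical tilt symmetry of random elastic media [12]. To pass from (I) to (II) we use two known tools, the Schwartz–Soffer inequality [13] and the moment method of Mihara and Puff [14]. Both are derived below in the form needed.

# 2 Charged Liquid with Impurities

In this chapter we define the model and its response function. We also derive the one estimate on the ground state that is used later.

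## 2.1 Model

The Hamiltonian is
$$
H(\psi)=K+\sum_{i<j}(V+u)({\bf x}_i-{\bf x}_j)+\sum_j\psi({\bf x}_j),\qquad K=-\frac1{2m}\sum_j\nabla_j^2 .\tag{2.1}
$$
The particles are spinless bosons, or fermions of any spin. The Coulomb potential has $\hat V({\bf q})=c_de^2/|{\bf q}|^{d-1}$, with $c_2=2\pi$ and $c_3=4\pi$. A neutralizing background sets $\hat V(0)=0$. The short-range repulsion $u$, which may vanish, is the periodic sum of a smooth, even, nonnegative function of compact support.

We write the random potential as
$$
\psi({\bf x})=\int{\rm d}^dy\;a({\bf x}-{\bf y})\,\eta({\bf y}),
$$
with $\eta$ real Gaussian white noise of unit strength. We take $\hat a(0)=0$. For ${\bf q}\ne0$, $\hat a$ is an even, positive, twice continuously differentiable function obeying
$$
|\nabla^j\hat a({\bf q})|\le C\,|{\bf q}|^{1-d-j}\,{\rm e}^{-3{\bf q}^2/2},\qquad j=0,1,2.\tag{2.2}
$$
The power spectrum of $\psi$ is $R=\hat a^2$. The main example is
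$$
R({\bf q})=\bigl[\Delta+\Delta'\,\hat V^2({\bf q})\bigr]{\rm e}^{-4{\bf q}^2},\tag{2.3}
$$
with $\Delta,\Delta'\ge0$ not both zero. The first term is the random field of Ref. [2], with a short-distance cutoff that fixes our unit of length. The second describes charged impurities. Condition (2.2) holds uniformly for bounded $\Delta$ and $\Delta'$.

If the ground state is degenerate, $\langle\cdots\rangle$ refers to the equal mixture of all ground states. The distribution of $\eta$ is translation invariant, and so are all impurity averages. In particular, the averaged particle density and kinetic-energy density are uniform.

## 2.2 Static Response

Let $E_0(\psi)$ be the ground-state energy, and put
$$
{\cal E}(h)=\mathbb E\,E_0(\psi+h\cos{\bf k}\cdot{\bf x}),\qquad \Pi({\bf k})=-\frac2\Omega\,{\cal E}''(0).\tag{2.4}
$$
This is the equilibrium response to an external potential, called $\Pi_{00}(0,{\bf k})$ in Ref. [2].

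The derivative exists. Indeed, the amplitude $\alpha$ of $\cos{\bf k}\cdot{\bf x}$ in $\psi$ is a Gaussian variable of variance $2R({\bf k})/\Omega>0$, independent of the other modes. As $E_0$ is Lipschitz in $\alpha$, averaging over $\alpha$ makes ${\cal E}$ smooth.

## 2.3 Energy Estimate

We split the Coulomb potential in Ewald's way. With a suitable constant $\kappa>0$,
$$
\hat V({\bf q})=\kappa\int_0^\infty{\rm d}t\;t^{(d-3)/2}{\rm e}^{-t{\bf q}^2}.
$$
Let $\hat V_b$ be the part of this integral with $t>b$, and set $\hat V_b(0)=0$. Let
$$
v_b({\bf x})=\kappa\int_0^b{\rm d}t\;t^{(d-3)/2}\,p_t({\bf x})>0,
$$
where $p_t$ is the heat kernel of the torus. Then $V=v_b+V_b-{\rm const}/\Omega$, and
$$
\sum_{i<j}V({\bf x}_i-{\bf x}_j)\ \ge\ \sum_{i<j}v_b({\bf x}_i-{\bf x}_j)+\frac1{2\Omega}{\sum_{\bf q}}'\hat V_b({\bf q})|\rho_{\bf q}|^2-C\Omega .\tag{2.5}
$$
The last term accounts for the constant and for the self-energies.

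Introduce the weight $g({\bf q})=|{\bf q}|^{1-d}{\rm e}^{-{\bf q}^2}$, which satisfies $\sum'g\le C\Omega$, and the nonnegative quantity
$$
W=\sum_{i<j}v_4({\bf x}_i-{\bf x}_j)+\frac1\Omega{\sum_{\bf q}}'g({\bf q})|\rho_{\bf q}|^2 .
$$
We have $\hat V_{1/2}\ge cg$. Averaging (2.5) for $b=\frac12$ and $b=4$ thus shows that the Coulomb energy is at least $cW-C\Omega$.

For any function $f$ of zero mean, the Cauchy–Schwarz inequality gives
$$
\Bigl|\sum_jf({\bf x}_j)\Bigr|\le W^{1/2}\|f\|,\qquad \|f\|^2=\frac1\Omega{\sum_{\bf q}}'\frac{|\hat f({\bf q})|^2}{g({\bf q})}.\tag{2.6}
$$
Consequently $H\ge K+cW-C\Omega-C\|\psi\|^2$. By (2.2), $\mathbb E\|\psi\|^2=\sum'\hat a^2/g\le C\Omega$.

On the other hand, $E_0\le C\Omega$ in every sample. To see this, take as trial state the constant function for bosons, and a polarized Fermi sea for fermions. The density is then uniform, so that $\psi$ and the direct Coulomb term drop out. The Coulomb exchange term is not positive, while $K$ and $u$ contribute at most $C\Omega$. We conclude that
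$$
\langle K+W\rangle\le C(\Omega+\|\psi\|^2),\qquad \mathbb E\langle K+W\rangle\le C\Omega .\tag{2.7}
$$

# 3 Static Screening

To bound the response from below, we need a cheap way of modulating the density. Displacing the particles alone is expensive, because it lifts them out of the impurity wells. In this chapter we displace the wells too, and show that the remaining cost is the classical Coulomb energy plus an ordinary elastic term.

## 3.1 Moving the Impurities

Let $w({\bf x})=\sin{\bf k}\cdot{\bf x}$. Denote by $X_s$ the flow of the vector field $w\,{\bf e}$, and by $J_s$ its Jacobian. The flow acts on wave functions through the unitary operator $U_s$ defined by
$$
(U_s\Psi)(X_s{\bf x}_1,\dots,X_s{\bf x}_N)=\Psi({\bf x}_1,\dots,{\bf x}_N)\prod_jJ_s^{-1/2}({\bf x}_j),
$$
which respects the statistics. We let it act on the impurities by
$$
\psi_s({\bf x})=\int{\rm d}^dy\;a({\bf x}-X_s{\bf y})\,J_s^{1/2}({\bf y})\,\eta({\bf y}).\tag{3.1}
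$$
This is a centered Gaussian field with covariance
$$
\int{\rm d}^dy\,J_s({\bf y})\,a({\bf x}-X_s{\bf y})\,a({\bf x}'-X_s{\bf y})=\int{\rm d}^dy\;a({\bf x}-{\bf y})\,a({\bf x}'-{\bf y}).
$$
Hence $\psi_s$ *has exactly the same distribution as* $\psi$, and may replace it in (2.4).

As trial state for $H(\psi_s+h\cos{\bf k}\cdot{\bf x})$, we take $U_s$ applied to the ground state of $H(\psi)$. The variational principle yields
$$
{\cal E}(h)\le A(s)+hB(s),\tag{3.2}
$$
where
$$
A(s)=\mathbb E\langle U_s^\dagger H(\psi_s)U_s\rangle,\qquad B(s)=\bar n\int{\rm d}^dx\,\cos({\bf k}\cdot X_s{\bf x}).
$$
In particular, $B'(0)=-\frac12\bar n\Omega k$.

The function $A$ is twice continuously differentiable, and the derivatives may be taken inside the averages. The only singular term is $V(X_s{\bf x}-X_s{\bf y})$. Its first two $s$-derivatives are bounded by a multiple of $1+|{\bf x}-{\bf y}|^{-1}$, so that (2.7) provides an integrable majorant at fixed $L$.

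Equality holds in (3.2) at $s=h=0$. The function $A(s)+hB(s)-{\cal E}(h)$ thus has a minimum there, and its Hessian has a nonnegative determinant: $-{\cal E}''(0)A''(0)\ge B'(0)^2$. It follows that $\Pi>0$ and
$$
\frac1{\Pi({\bf k})}\le\frac{2A''(0)}{\bar n^2\Omega k^2}.\tag{3.3}
$$

It remains to estimate $A''(0)$. By translation invariance, $A$ does not change when $w$ is replaced with $\sin({\bf k}\cdot{\bf x}+\theta)$. We may therefore average over $\theta$, which we indicate by a bar. With $w'=\partial w$ and ${\bf r}={\bf x}-{\bf y}$,
$$
\begin{gathered}
\overline{ww'}=0,\qquad \overline{w'^2}=-\overline{ww''}=\tfrac12k^2,\qquad \overline{w''^2}=\tfrac12k^4,\\
\overline{[w({\bf x})-w({\bf y})]^2}=1-\cos{\bf k}\cdot{\bf r},\qquad
\overline{[w({\bf x})-w({\bf y})]\,w'({\bf y})}=\tfrac12k\sin{\bf k}\cdot{\bf r}.
\end{gathered}\tag{3.4}
$$

## 3.2 Kinetic Energy

Only the part $K_\parallel$ of the kinetic energy along ${\bf e}$ is affected. In the deformed state it equals
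$$
\frac1{2m}\sum_j\int J_s^{-2}({\bf x}_j)\,\bigl|\partial_j\Psi-\tfrac12(\partial\ln J_s)({\bf x}_j)\,\Psi\bigr|^2 .
$$
The cross term contains the gradient of the particle density, and so vanishes on average. Now $\ln J_s=sw'+\frac12s^2ww''+O(s^3)$, whence $\overline{J_s^{-2}}=1+\frac32s^2k^2+O(s^3)$. The contribution to $A''(0)$ is therefore
$$
A''_{\rm kin}=3k^2\,\mathbb E\langle K_\parallel\rangle+\frac{Nk^4}{8m}\ \le\ Ck^2\Omega .\tag{3.5}
$$

## 3.3 Interaction

The second derivative of a pair potential $f(X_s{\bf x}-X_s{\bf y})$ at $s=0$ is $[w({\bf x})\partial_x+w({\bf y})\partial_y]^2f$. By (3.4), its average over $\theta$ is
$$
Q_f({\bf r})=(1-\cos{\bf k}\cdot{\bf r})\,\partial^2f({\bf r}).
$$

Consider first $f=v_2+u$. The heat kernel of infinite space satisfies $|{\bf r}|^2|\partial^2p_t|\le Cp_{2t}$. We apply this, together with $1-\cos{\bf k}\cdot{\bf r}\le\frac12k^2|{\bf r}|^2$, to each periodic image. Since $u$ is smooth and of finite range, we find
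$$
|Q_{v_2+u}|\le Ck^2v_4.\tag{3.6}
$$

Next let $f$ be a function with $\hat f(0)=0$ that obeys (2.2). Both $V_2$ and $a$ are of this kind. Then
$$
\hat Q_f({\bf q})=\tfrac12F({\bf q}+{\bf k})+\tfrac12F({\bf q}-{\bf k})-F({\bf q}),\qquad F({\bf q})=({\bf e}\cdot{\bf q})^2\hat f({\bf q}).
$$
For $|{\bf q}|\ge2k$, the segment from ${\bf q}-{\bf k}$ to ${\bf q}+{\bf k}$ stays at least $|{\bf q}|/2$ away from the origin. On it, the second derivatives of $F$ are bounded by $Cg({\bf q})$, and Taylor's theorem applies. For $0<|{\bf q}|<2k$, each of the three terms is at most $Ck^{3-d}\le Ck^2g({\bf q})$. In both cases
$$
|\hat Q_f({\bf q})|\le Ck^2g({\bf q}),\qquad{\bf q}\neq0.\tag{3.7}
$$

Because $Q_{V_2}$ vanishes at ${\bf r}=0$, we have
$$
\sum_{i<j}Q_{V_2}({\bf x}_i-{\bf x}_j)=\frac1{2\Omega}\sum_{\bf q}\hat Q_{V_2}({\bf q})\,|\rho_{\bf q}|^2 .
$$
In the term with ${\bf q}=0$, we use $\rho_0=N$ and $\hat Q_{V_2}(0)=k^2\hat V_2({\bf k})\le k^2\hat V({\bf k})$. The other terms, together with those from (3.6), are bounded by $Ck^2W$. With the help of (2.7) we arrive at
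$$
A''_{\rm int}\le\tfrac12\bar n^2\Omega k^2\,\hat V({\bf k})+Ck^2\Omega .\tag{3.8}
$$

## 3.4 Random Potential

A particle that starts at ${\bf x}$ feels after the deformation the potential
$$
\psi_s(X_s{\bf x})=\int{\rm d}^dy\;a(X_s{\bf x}-X_s{\bf y})\,J_s^{1/2}({\bf y})\,\eta({\bf y}).
$$
The kernel evolves with the generator ${\cal D}=w({\bf x})\partial_x+w({\bf y})\partial_y+\frac12w'({\bf y})$. Writing $\delta w=w({\bf x})-w({\bf y})$, we have
$$
{\cal D}^2a=(\delta w)^2\partial^2a+\bigl[(ww')({\bf x})-(ww')({\bf y})+\delta w\,w'({\bf y})\bigr]\partial a+\bigl(\tfrac12ww''+\tfrac14w'^2\bigr)({\bf y})\,a .
$$
By (3.4), the average over $\theta$ is
$$
\zeta({\bf r})=Q_a({\bf r})+\tfrac12k\sin({\bf k}\cdot{\bf r})\,\partial a({\bf r})-\tfrac18k^2a({\bf r}),\tag{3.9}
$$
so that $A''_{\rm imp}=\mathbb E\langle\sum_j(\zeta*\eta)({\bf x}_j)\rangle$.

Let us show that
$$
{\sum_{\bf q}}'\frac{|\hat\zeta({\bf q})|^2}{g({\bf q})}\le Ck^4\Omega.\tag{3.10}
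$$
The Fourier coefficients of the first and last terms in (3.9) are at most $Ck^2g({\bf q})$, by (3.7) and (2.2). Those of the middle term are
$$
\tfrac14k\,[G({\bf q}-{\bf k})-G({\bf q}+{\bf k})],\qquad G({\bf q})=({\bf e}\cdot{\bf q})\,\hat a({\bf q}).
$$
For $|{\bf q}|\ge2k$ they obey the same bound, by the mean-value theorem. For $|{\bf q}|<2k$ we use $1/g({\bf q})\le Ck^{d-1}$ and $|G({\bf p})|\le C|{\bf p}|^{2-d}$. This region contributes to (3.10) at most
$$
Ck^{d+1}\sum_{0<|{\bf p}|<3k}|{\bf p}|^{4-2d}\le Ck^5\Omega .
$$
As $\sum'g\le C\Omega$, the estimate (3.10) follows.

The constant mode of $\zeta*\eta$ multiplies the fixed number $N$ and averages to zero. For the other modes, (2.6), (2.7) and (3.10) give
$$
|A''_{\rm imp}|\le\bigl(\mathbb E\langle W\rangle\bigr)^{1/2}\Bigl({\sum_{\bf q}}'|\hat\zeta|^2/g\Bigr)^{1/2}\le Ck^2\Omega .\tag{3.11}
$$

The factor $k^2$ is what we gain by moving the impurities. Had we left them in place, $A$ would be replaced with $A_0(s)=\mathbb E\langle U_s^\dagger H(\psi)U_s\rangle$. The impurity contribution would then be the pinning term $\frac12\mathbb E\langle\sum_j\partial^2\psi({\bf x}_j)\rangle$, which (2.6) bounds only by $C\Omega$. Since $k^2\hat V({\bf k})\le C$, this gives
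$$
A_0''(0)\le C\Omega .\tag{3.12}
$$
Inserted in (3.3), it would yield just $\Pi\ge ck^2$, which places no bound on the renormalized charge. We shall, however, need (3.12) in the next chapter.

## 3.5 Renormalized Charge

Substituting (3.5), (3.8) and (3.11) in (3.3), we obtain
$$
\frac1{\Pi({\bf k})}\le\hat V({\bf k})+\frac{k^2}{4m\bar n}+C,\tag{3.13}
$$
which proves (I). The first two terms are the inverse response of the clean charged Bose gas in the Bogoliubov approximation.

Equivalently,
$$
\frac{k^{d-1}}{\Pi({\bf k})}\le c_de^2+Ck^{d-1}.\tag{3.14}
$$
The bound is uniform in $L$ and in bounded ranges of the disorder strength. In whatever way the limits $L\to\infty$ and $k\to0$ are taken, every limit point in (1.1) satisfies
$$
e_{\rm R}^2\le2\pi e^2\quad(d=2),\qquad e_{\rm R}^2\le4\pi e^2\quad(d=3).
$$
In the hyperscaling relation $e_{\rm R}^2\sim\xi^{1-z}$, this rules out $z<1$.

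For the inverse dielectric function $1/\varepsilon=1-\hat V\Pi$, we find $1/\varepsilon({\bf k})\le Ck^{d-1}$. The averaged equilibrium response is thus never that of a dielectric with a finite, positive dielectric constant. This does not conflict with finite values measured in an insulator at nonzero frequency, since (2.4) includes arbitrarily slow rearrangements.

The result extends to temperatures $0<T\le T_0$, with $E_0$ replaced by the free energy ${\cal F}(T)$. The operator $U_s$ preserves the entropy, so that (3.2) follows from the Gibbs variational principle. The same principle gives $\langle H\rangle_T\le2{\cal F}(T)-{\cal F}(2T)$. Here ${\cal F}(T)\le E_0\le C\Omega$, while comparison with the ideal gas through $H\ge K-C(\Omega+\|\psi\|^2)$ gives ${\cal F}(2T)\ge-C(\Omega+\|\psi\|^2)$. Hence (2.7) still holds, and the rest of the proof is unchanged.

# 4 Dynamic Exponent

We return to zero temperature and complement (I) with an upper bound. Sum rules then convert the two static bounds into bounds on a correlation time.

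## 4.1 Frozen Fluctuations

The equal-time structure factor has a quantum part and a frozen part, $S=S_{\rm qu}+S_{\rm fr}$, where
$$
S_{\rm qu}=\frac1\Omega\mathbb E\bigl\langle|\rho_{\bf k}-\langle\rho_{\bf k}\rangle|^2\bigr\rangle,\qquad S_{\rm fr}=\frac1\Omega\mathbb E\,|\langle\rho_{\bf k}\rangle|^2 .
$$
Let $O=\sum_j\cos{\bf k}\cdot{\bf x}_j$, and let $\alpha$ be the Gaussian amplitude of Sec. 2.2. For almost every $\alpha$ we have $\partial E_0/\partial\alpha=\langle O\rangle$. Following Schwartz and Soffer [13], we integrate by parts in $\alpha$:
$$
\mathbb E[\alpha\langle O\rangle]=\frac{2R}{\Omega}\,{\cal E}''(0)=-R\,\Pi .
$$
Translation invariance gives $\mathbb E\langle O\rangle^2=\frac12\Omega S_{\rm fr}$. The Cauchy–Schwarz inequality then leads to
$$
\Pi({\bf k})\le\sqrt{S_{\rm fr}({\bf k})/R({\bf k})}.\tag{4.1}
$$

For charged impurities, $\Delta'>0$ in (2.3), this reads $\hat V\Pi\le C\sqrt{S_{\rm fr}/\Delta'}$. If the structure factor merely stays bounded as $k\to0$, then $e_{\rm R}$ is both finite and nonzero, in two and in three dimensions. For neutral impurities more is needed, as we shall see in Sec. 4.3.

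## 4.2 Sum Rules

From here on we consider bosons in $d=2$, with a fixed spectrum (2.3), so that $R({\bf k})\ge c$. The ground state $\Psi$ is unique and positive. With $\delta\rho_{\bf k}=\rho_{\bf k}-\langle\rho_{\bf k}\rangle$, the density correlation function in imaginary time is
$$
{\cal G}(t)=\frac1\Omega\mathbb E\bigl\langle\delta\rho_{\bf k}^\dagger\,{\rm e}^{-t(H-E_0)}\delta\rho_{\bf k}\bigr\rangle=\int\mu({\rm d}\nu)\,{\rm e}^{-\nu t}.
$$
As $H$ and $\Psi$ are real, the cosine and sine modes contribute separately, and equally on average. Thus $\mu$ is $2/\Omega$ times the averaged spectral measure of the vector $(O-\langle O\rangle)\Psi$. We denote its moments by $M_j=\int\nu^j\mu({\rm d}\nu)$.

Three of them are
$$
M_{-1}=\tfrac12\Pi,\qquad M_0=S_{\rm qu},\qquad M_1=\frac{\bar nk^2}{2m}.
$$
The last is the $f$-sum rule. The first is second-order perturbation theory. It may be averaged over the impurities because $E_0$ is analytic and concave in $\alpha$, with bounded slope.

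For the third moment, we note that
$$
(H-E_0)\,O\Psi=\frac km\sum_j\bigl[w({\bf x}_j)\partial_j+\tfrac12w'({\bf x}_j)\bigr]\Psi=-\frac km\dot\Psi,
$$
where $\dot\Psi$ is the limit in norm of $(U_s\Psi-\Psi)/s$. The averaged expectation of $H-E_0$ in this difference quotient is $[A_0(s)-A_0(0)]/s^2$. It tends to $\frac12A_0''(0)$, since $A_0$ is minimal at $s=0$. A closed nonnegative quadratic form is lower semicontinuous. Fatou's lemma and (3.12) therefore give
$$
M_3\le\frac{k^2}{m^2\Omega}A_0''(0)\le Ck^2 .
$$
As in Ref. [14], we combine the moments by Hölder's inequality, $M_1^3\le M_0^2M_3$, with the result
$$
S_{\rm qu}({\bf k})\ge ck^2.\tag{4.2}
$$

The integrated correlation time is defined by
$$
\tau({\bf k})=\frac1{{\cal G}(0)}\int_0^\infty{\rm d}t\;{\cal G}(t)=\frac{\Pi({\bf k})}{2S_{\rm qu}({\bf k})}.\tag{4.3}
$$
In two dimensions, (I) implies $\Pi\ge ck$. Together with (4.1) and (4.2), this yields
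$$
\frac{ck}{S_{\rm qu}}\le\tau\le\frac{C}{k^2}\sqrt{\frac{S_{\rm fr}}{R}},\tag{4.4}
$$
which contains (II).

## 4.3 Scaling

The averaged pair correlation function is
$$
\Gamma({\bf x}-{\bf y})=\mathbb E\Bigl\langle\sum_{i\ne j}\delta({\bf x}-{\bf x}_i)\,\delta({\bf y}-{\bf x}_j)\Bigr\rangle-\bar n^2 .
$$
At fixed particle number its integral is $-\bar n$, so that
$$
S({\bf k})=-\int{\rm d}^2x\,(1-\cos{\bf k}\cdot{\bf x})\,\Gamma({\bf x}).\tag{4.5}
$$
Suppose now that, with $\Gamma_0$ independent of $L$ and $|{\bf x}|$ the distance on the torus,
$$
\Gamma({\bf x})\ge-\Gamma_0|{\bf x}|^{-4}\qquad\text{for }|{\bf x}|\ge1.\tag{4.6}
$$
This is the static condition announced in the Prelude; only one side of it is needed. It is expected at the critical point because a conserved density has scaling dimension $d$, independently of $z$.

For $|{\bf x}|<1$ we use the trivial bound $\Gamma\ge-\bar n^2$. Equation (4.5) then gives $S\le Ck^2\ln(2/k)$, and (II) turns into (III). In other words,
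$$
z:=\lim_{k\to0}\frac{\ln\tau({\bf k})}{\ln(1/k)}=1 ,
$$
uniformly in $L$. For the lowest mode of a finite sample, $\tau=L^{1+o(1)}$.

Under the same condition, (3.14) and (4.1) give
$$
\frac{c}{\sqrt{\ln(2/k)}}\le\frac{k}{\Pi({\bf k})}\le2\pi e^2+Ck .
$$
If $z$ is defined instead by the hyperscaling form $\Pi\sim k^{2-z}$ at criticality, as in Refs. [1,2], we thus again obtain $z=1$.

The conclusion is stable. If (4.6) holds only with the power $4-\gamma$, where $0<\gamma<2$, then $S\le Ck^{2-\gamma}$. By (II), every limit point of $\ln\tau/\ln(1/k)$ then lies between $1-\gamma$ and $1+\gamma/2$. Logarithmic corrections to (4.6) therefore leave $z=1$ intact.

The inequality $z\ge1$ also follows from a finite conductivity, without (4.6). At imaginary frequency, the density response and the longitudinal conductivity with respect to the external field are
$$
\Pi({\bf k},i\omega)=\int\mu({\rm d}\nu)\frac{2\nu}{\nu^2+\omega^2},\qquad\sigma({\bf k},i\omega)=\frac{e^2\omega}{k^2}\,\Pi({\bf k},i\omega).
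$$
Let $\sigma_{\max}$ be the largest value of $\sigma$ for $k\le\omega\le1$. We split the integral $\pi S_{\rm qu}=\int_0^\infty\Pi({\bf k},i\omega)\,{\rm d}\omega$ at $\omega=k$ and $\omega=1$, and find
$$
\pi S_{\rm qu}\le k\,\Pi({\bf k})+\frac{\sigma_{\max}}{e^2}k^2\ln\frac1k+2M_1 .
$$
Dividing by $\Pi\ge ck$, we obtain
$$
1/\tau({\bf k})\le Ck\,[1+\sigma_{\max}\ln(1/k)].
$$
A value $z<1$ for the density requires $\sigma_{\max}$ to diverge as a power of $1/k$. This is the behavior expected of the superfluid, with its $\sqrt k$ plasma mode.

## 4.4 Conclusions

The bound (I) shows that the renormalized charge of a continuum Coulomb liquid with Gaussian impurities cannot diverge, in any phase or at any transition. For two-dimensional bosons, (II) reduces the dynamic exponent of the density to a property of the equal-time pair correlation. Under the condition (4.6), the exponent is exactly one.

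Several questions remain open. We have not derived (4.6) from the Hamiltonian. Also, $\tau$ is a ratio of two moments of the density spectrum, and (III) holds in any state obeying (4.6), critical or not. To identify its exponent with that of the order parameter, one needs the usual hypothesis of a single diverging time scale, which is made in Ref. [2] as well. Our bounds do not exclude a slow, noncritical contribution to $\Pi$, analogous to the regular compressibility considered in Ref. [8]. Finally, the proof uses continuous translation invariance of the ensemble and the absence of a magnetic field. It does not cover lattice models or field-tuned transitions, and it gives no information on the correlation-length exponent.
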